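\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\DTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbf{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\title[On cutoff via Hecke correspondences]{On cutoff via Hecke correspondences for\\
hyperbolic manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

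\begin{abstract}
  We study Brownian motion on finite volume quotients of rank one symmetric
  spaces, started from a typical point. We locate its total variation mixing
  time, with an error that involves the spectral gap and the degree of one
  expanding Hecke correspondence. The constants are universal. As a first
  application, congruence hyperbolic manifolds whose dimension $n$ tends to
  infinity exhibit cutoff, under a mild condition on the level. For closed
  manifolds of volume $V$, the critical time is $\log(V)/(n-1)^2$. As a second
  application, in fixed dimension, cutoff at the fastest possible time holds for
  congruence quotients from arbitrary commensurability classes, provided that
  the degree of the field of definition is $o(\log V)$. In both cases we also
  determine the typical distance. No density estimate for small eigenvalues is
  used. The main step is a dichotomy: the endpoints of a long random geodesic
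  segment either determine its initial direction, or give it a conditional
  mean close to zero.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and main results}

\subsection{Brownian motion on hyperbolic manifolds}

Let $\HH$ be a rank one symmetric space of non-compact type, scaled so that its
largest sectional curvature is $-1$. Let $h\geq1$ be the exponential growth
rate of the volume of its balls. For real hyperbolic $n$-space, $h=n-1$. Let
$G$ be the identity component of the isometry group of $\HH$, and let
$\Gamma\subset G$ be a lattice. The quotient $X=\Gamma\backslash\HH$ may have
cusps and orbifold points. We write $V$ for its volume and $\mu$ for its
normalized volume measure. Let $P_t=\ee^{t\Delta}$ be the semigroup of Brownian
motion on $X$, and set
\begin{equation}
  \mathsf{d}(t)=\int\DTV(P_t(x,\cdot),\mu)\,\dd\mu(x).
\end{equation}
A sequence of quotients has \emph{cutoff at time $t_*$} if, for every
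$\eta\in(0,1)$,
\begin{equation}
  \mathsf{d}((1-\eta)t_*)\to1
  \quad\text{and}\quad
  \mathsf{d}((1+\eta)t_*)\to0.
\end{equation}
The same limits then hold from all starting points outside a set of vanishing
measure.

Brownian motion on $\HH$ has speed $h$, and a ball needs a radius of about
$\log(V)/h$ to cover $X$. Mixing is therefore impossible much before the
\emph{entropic time} $\log(V)/h^2$. Congruence arithmetic quotients are
expected to mix exactly at this time. The model is the theorem of Lubetzky and
Peres on Ramanujan graphs \cite{LP}. A spectral gap alone is not enough for
graphs, since there are expanders without cutoff \cite{LS}.

Golubev and Kamber \cite{GK19} proved cutoff for hyperbolic surfaces which have
an optimal spectral gap, or which have a uniform gap and few small eigenvalues
in the sense of the density conjecture of Sarnak and Xue \cite{SX}. Bordenave
and Mathien \cite{BM} proved the corresponding statements in any fixed
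dimension. The density input is known for classical congruence towers in
dimensions two and three \cite{SX}, and for wide families of quaternionic
lattices over fields of bounded degree \cite{FHMM}. See \cite{GK23,DEP} for the
density conjecture and its consequences in other groups. We know of no
published cutoff theorem for hyperbolic manifolds of growing dimension, nor of
an unconditional one across commensurability classes in dimension at least
four. These are the two problems considered here.

\subsection{A dimension-free mixing estimate}

Suppose that $\theta\in G$ commensurates $\Gamma$. Put
$\Gamma^\sharp=\Gamma\cap\theta^{-1}\Gamma\theta$, and equip
$Y=\Gamma\backslash G$ and $Y^\sharp=\Gamma^\sharp\backslash G$ with their
invariant probability measures. There are two $G$-equivariant measure
preserving maps from $Y^\sharp$ to $Y$,
\begin{equation}
  \alpha(\Gamma^\sharp g)=\Gamma g
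  \quad\text{and}\quad
  \beta(\Gamma^\sharp g)=\Gamma\theta g.
\end{equation}

\begin{definition}[Expanding Hecke correspondence]
  The Hecke correspondence $(\alpha,\beta)$ has degree
  $D=[\Gamma:\Gamma^\sharp]$. We call it expanding if, for all real
  $f\in L^2(Y)$,
  \begin{equation}\label{eq:hecke}
    \Var_Y(f)\leq\int_{Y^\sharp}(f\circ\alpha-f\circ\beta)^2.
  \end{equation}
\end{definition}

This holds when the associated averaging operator has norm at most $1/2$ on
functions of mean zero. Next, let $\lambda\in(0,h^2]$ be a lower bound for the
spectral gap of $X$, so that
\begin{equation}\label{eq:poincare}
  \lambda\Var_\mu(f)\leq\int|\nabla f|^2\dd\mu.
\end{equation}
Finally, to take thin parts into account, we measure the size of $X$ by
\begin{equation}\label{eq:tstar}
  t_*=\frac1{h^2}\int\ell\,\dd\mu,
  \quad\text{where}\quad
  \ell(x)=\log\frac1{\mu(B(x,1))}.
\end{equation}

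\begin{theorem}[Main estimate]\label{th:main}
  Suppose that $\Gamma$ has an expanding Hecke correspondence of degree $D$,
  and set
  \begin{equation}\label{eq:tau}
    \tau=\sqrt{\frac{t_*}{\lambda}}+\frac{1+\log D}{\lambda}+\frac{\log(3h)}{h}.
  \end{equation}
  There is a universal constant $C$ such that, for all $\varepsilon\in(0,1)$
  and $t\geq0$,
  \begin{align}
    \mathsf{d}(t)&\geq1-\varepsilon
      &&\text{if }t\leq t_*-C\tau/\varepsilon,\label{eq:lower}\\
    \mathsf{d}(t)&\leq\varepsilon
      &&\text{if }t\geq t_*+C\tau/\varepsilon^2.\label{eq:upper}
  \end{align}
  Moreover, if $x,x'$ are independent with law $\mu$, then with probability at
  least $1-\varepsilon$,
  \begin{equation}\label{eq:dist}
    |\dist(x,x')-ht_*|\leq Ch\tau/\varepsilon^2.
  \end{equation}
\end{theorem}

Thus, whenever $\tau=o(t_*)$, there is cutoff at time $t_*$ and the typical
distance is $(1+o(1))ht_*$. The space $\HH$ may vary along the sequence. If
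$t_*\to\infty$, the hypothesis $\tau=o(t_*)$ reads
\begin{equation}\label{eq:product}
  \frac{\lambda t_*}{1+\log D}\to\infty,
\end{equation}
which is the product condition of Peres, corrected by the degree of the
correspondence.

The window $\sqrt{t_*/\lambda}$ has the form found by Salez \cite{Salez} for
diffusions of non-negative curvature. Criteria which allow some negative
curvature appear in \cite{Pedrotti,PS}. Here the Ricci curvature is of order
$-h$, so gradient estimates based on curvature lose a factor exponential in
$ht_*$. Our proof does not use such estimates.

\subsection{Cutoff in high dimension}

Let $k$ be a totally real number field of degree $d$. Let $Q$ be a quadratic
form on $k^{n+1}$, of signature $(n,1)$ at one real place and definite at the
others. Then $G=\mathrm{SO}_0(n,1)$. Let $L\subset k^{n+1}$ be an
$\mathcal{O}_k$-lattice with dual $L^\vee$, and let $N\geq1$ be an integer such
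that $NL^\vee\subset L\subset L^\vee$. We call $\Gamma$ an \emph{orthogonal
congruence group of level $N$} if
\begin{equation}\label{eq:level}
  \{\gamma\in\mathrm{SO}(L)\cap G:(\gamma-1)L\subset NL\}
  \subset\Gamma\subset\mathrm{SO}(L)\cap G.
\end{equation}
Let $N_0$ be the smallest odd prime power which does not divide $N$.

\begin{corollary}[High-dimensional cutoff]\label{co:high}
  There are universal constants $c,C>0$ with the following property. For all
  $n\geq C$ and all orthogonal congruence groups, the conclusions of
  Theorem~\ref{th:main} hold with
  \begin{equation}
    t_*\geq c\,d\log n
    \quad\text{and}\quad
    \tau\leq C\bigl(\sqrt{t_*/n}+d\log N_0\bigr).
  \end{equation}
  Hence every sequence with $n\to\infty$ and $N_0=n^{o(1)}$ has cutoff at time
  $t_*$. If the quotients are closed manifolds, with $\Gamma$ torsion-free,
  then
  \begin{equation}
    t_*\sim\frac{\log V}{(n-1)^2},
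  \end{equation}
  and the typical distance is $(1+o(1))\log(V)/(n-1)$.
\end{corollary}

The field, the form, and the lattice may all vary. The condition on $N_0$ holds
for all squarefree levels, all levels prime to $3$, and all levels with
$\log N\leq n^{o(1)}$. For example, the quotients by the integral groups of
$x_1^2+\cdots+x_n^2-x_0^2$ have cutoff, at a time at least $c\log n$.

\subsection{Cutoff across commensurability classes}

Now fix $\HH$, which may be real, complex, quaternionic, or octonionic. Let
$\GG$ be a simply connected absolutely almost simple group over a number field
$k$ of degree $d$, with a surjective homomorphism
$\GG(k\otimes\mathbb{R})\to G$ whose kernel is compact. Write $\mathbb{A}$ and
$\mathbb{A}_f$ for the ad\`eles and the finite ad\`eles of $k$. A lattice
$\Gamma\subset G$ is a \emph{congruence lattice defined over $k$} if it contains
the image of $\GG(k)\cap U$, for some such $\GG$ and some compact open subgroup
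$U\subset\GG(\mathbb{A}_f)$. This includes every maximal arithmetic lattice.

\begin{corollary}[Uniform cutoff at the entropic time]\label{co:fixed}
  There is a constant $C_{\HH}$, depending only on $\HH$, with the following
  property. For every congruence lattice with $V\geq2$, the conclusions of
  Theorem~\ref{th:main} hold with
  \begin{equation}
    \Bigl|t_*-\frac{\log V}{h^2}\Bigr|\leq C_{\HH}
    \quad\text{and}\quad
    \tau\leq C_{\HH}\Bigl(\sqrt{\log V}+d\log\Bigl(2+\frac{\log V}{d}\Bigr)\Bigr).
  \end{equation}
  Hence every sequence of congruence lattices with $d=o(\log V)$ has cutoff at
  time $\log(V)/h^2$, and typical distance $(1+o(1))\log(V)/h$.
\end{corollary}

One always has $d=O(\log V)$, so only the extreme range of degrees is left out.
For bounded degree the window is $O(\sqrt{\log V})$, which is the scale of the
radial fluctuations of Brownian motion.

\section{Further comments}

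\subsection{The mechanism}

Consider a random geodesic segment in $X$ of length about $R$. Let $u$ be its
initial direction, and let $w$ be the conditional mean of $u$ given the two
endpoints. As $R$ increases, the mutual information between the endpoints
decreases at a rate close to $h\E|w|^2$.

Lifting the segment to a cover of degree $D$ adds at most $\log D$ to this
information. Consequently, for most $R$, the lift hardly changes $w$. Applying
this to both covering maps $\alpha$ and $\beta$ shows that $w$, written in the
frame of the geodesic, is almost invariant under the Hecke correspondence. By
\eqref{eq:hecke} it is close to $a(r)u$, where $a$ is a function of the length
$r$ alone. Liouville's theorem then gives the approximate equation
$a'=-ha(1-a)$, which forces $a$ to be near $0$ or $1$. The spectral gap excludes
the value $0$ before equilibrium. So information is lost at the maximal rate
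until almost none is left.

A dichotomy between trivial and uniform conditional measures, produced by a
commuting action, is a central idea of measure rigidity. See Host \cite{Host}
and, for Hecke correspondences, Lindenstrauss \cite{Lindenstrauss}. Our argument
can be viewed as a quantitative counterpart for mixing times. Entropy
increments were used by Ozawa \cite{Ozawa} to prove cutoff on Ramanujan graphs.
The final passage from a stopping time to a deterministic time uses a maximal
inequality, as in Basu, Hermon and Peres \cite{BHP}.

\subsection{Scope of the results}

Some restriction on the starting point is needed, because mixing from deep
inside a cusp takes arbitrarily long. We make no claim about the worst starting
point of a closed manifold. Also, our estimates are in total variation, and we
do not prove the Sarnak--Xue density bound.

The restrictions on $N_0$ and $d$ in the two corollaries serve only to provide a
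correspondence satisfying \eqref{eq:product}. The following remains open.

\begin{question}
  Does cutoff hold for every sequence of congruence hyperbolic manifolds whose
  volume tends to infinity, with no condition on dimension, level, or degree?
\end{question}

\section{Proofs}

Until Section~\ref{ss:fixed}, the letters $c,C$ denote positive universal
constants which may change from line to line. Since $\lambda\leq h^2$, the
definition \eqref{eq:tau} gives
\begin{equation}\label{eq:htau}
  h\tau\geq\max\bigl(\log(3h),\ \lambda^{-1/2},\ \sqrt{t_*},\ \sqrt{\tau}\bigr)\geq1.
\end{equation}

\subsection{Preliminaries on volumes and radial motion}

The sphere of radius $r$ in $\HH$ has area $A(r)$ proportional to
$(\sinh r)^{m_1}(\sinh2r)^{m_2}$, where $h=m_1+2m_2$. Its mean curvature
satisfies
\begin{equation}\label{eq:H}
  H(r)=\frac{A'(r)}{A(r)}=m_1\coth r+2m_2\coth2r,
  \qquad h\leq H(r)\leq h\coth r.
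\end{equation}
The Hessian of the distance to a point has eigenvalues among $0$, $\coth r$ and
$2\coth2r$. Its norm is thus at most $3$ when $r\geq1$.

Let $\mathsf{v}(R)$ be the volume of a ball of radius $R$ in $\HH$. By
\eqref{eq:H} and monotonicity, $A(r)\leq A(1/2)\ee^{hr}$ for all $r\geq0$.
Therefore
\begin{equation}\label{eq:v}
  \mathsf{v}(R)\leq A(1/2)\ee^{hR}\leq2\mathsf{v}(1)\ee^{hR}.
\end{equation}

\begin{lemma}[Volumes of balls]\label{le:balls}
  The number $t_*$ is finite, and for all $x\in X$ and $R\geq0$,
  \begin{equation}
    \mu(B(x,R))\leq2\ee^{hR-\ell(x)}
    \quad\text{and}\quad
    \int|\ell-h^2t_*|\,\dd\mu\leq Ch^2\tau.
  \end{equation}
\end{lemma}

\begin{proof}
  Dirichlet domains are star-shaped, so $\mu(B(x,R))/\mathsf{v}(R)$ is
  non-increasing in $R$. With \eqref{eq:v}, this proves the first bound for
  $R\geq1$. For $R\leq1$ it is trivial.

  Since $B(x',1)\subset B(x,\dist(x,x')+1)$, the first bound yields
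  $\ell(x)\leq\ell(x')+h\dist(x,x')+2h$. Hence the $h$-Lipschitz function
  \[
    \tilde\ell(x)=\inf_{x'}\bigl(\ell(x')+h\dist(x,x')\bigr)
  \]
  is within $2h$ of $\ell$. Applying \eqref{eq:poincare} to its truncations
  shows that $\tilde\ell\in L^2(\mu)$, with variance at most $h^2/\lambda$. We
  conclude by \eqref{eq:htau}.
\end{proof}

\begin{lemma}[Radial motion]\label{le:radial}
  The distance $r_t$ from Brownian motion on $\HH$ to its starting point
  satisfies $\E|r_t-ht|\leq C(1+\sqrt t)$.
\end{lemma}

\begin{proof}
  We have $\dd r_t=H(r_t)\dd t+\sqrt2\,\dd B_t$, so
  $Z_t=r_t-ht-\sqrt2B_t$ is non-negative. In particular
  \[
    \E\cosh^{-2}r_t\leq2\E\ee^{-r_t/2}\leq2\ee^{-ht/2+t/4}\leq2\ee^{-t/4}.
  \]
  Also $\Delta\log\cosh r=h+(1-m_2)\cosh^{-2}r$. It\^o's formula gives
  $\E\log\cosh r_t\leq ht+8$. Thus $\E Z_t\leq8+\log2$, which proves the lemma.
\end{proof}

\subsection{Random geodesic segments}

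Write $\HH=G/K$, with base point $o$, and identify $T_o\HH$ with the space
$\mathfrak{p}$ of the Cartan decomposition. We normalize Haar measure on $G$ so
that it projects to the Riemannian volume. We also write $\mu$ for the
invariant probability measure on $Y$, and we view functions on $X$ as right
$K$-invariant functions on $Y$.

For $g\in G$, let $r(g)=\dist(o,go)$, and let $u(g)\in\mathfrak{p}$ be the unit
vector pointing from $o$ to $go$. For functions on $Y\times Y$ and on $G$, we
define derivatives in a direction $\xi\in\mathfrak{p}$ by
\[
  \partial_\xi F(y,z)=\frac{\dd}{\dd s}\Big|_{s=0}F(y\ee^{s\xi},z)
  \quad\text{and}\quad
  \partial_\xi F(g)=\frac{\dd}{\dd s}\Big|_{s=0}F(\ee^{-s\xi}g).
\]
The two definitions agree under $g=y^{-1}z$. The symbols $\nabla$ and $\dv$
refer to these derivatives. Since $r(\ee^{-s\xi}g)=\dist(\ee^{s\xi}o,go)$, we
have
\begin{equation}\label{eq:u}
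  \nabla r=-u,\qquad \dv u=-H(r),\qquad
  |\partial_\xi u|\leq3|\xi|\quad\text{if }r\geq1.
\end{equation}

Fix once and for all a smooth function $\varphi$ on $\mathbb{R}$, positive on
$(0,1)$ and zero elsewhere, with $\int\varphi^2=1$. Let $\sigma\geq\log(3h)$
and $R\geq2\sigma$. We define probability densities on $\mathbb{R}$, on $G$,
and on $(Y\times Y,\mu\otimes\mu)$ by
\[
  \rho_R(r)=\frac1\sigma\varphi\Bigl(\frac{r-R}{\sigma}\Bigr)^2,\qquad
  \nu_R(g)=\frac{\rho_R(r(g))}{A(r(g))},\qquad
  p_R(y,z)=V\sum_{\gamma\in\Gamma}\nu_R(y^{-1}\gamma z).
\]
In the last formula $y,z$ are represented by elements of $G$. The function
$p_R$ is smooth, symmetric, and $K$-invariant in each variable. For fixed $z$,
it has compact support and integral $1$ in $y$. We often omit the index $R$.

Let $y\sim\mu$ and $g\sim\nu_R$ be independent, and put $z=yg$. Probabilities
and expectations now refer to this experiment, and we write $r=r(g)$ and
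$u=u(g)$. The pair $(y,z)$ has density $p$. Given $(y,z)$, the element $g$ is
distributed on $y^{-1}\Gamma z$ with weights proportional to $\nu$. We write
$\widehat{F}=\E[F\mid y,z]$, and we set
\[
  w=\widehat{u},\qquad S=\nabla\log p,\qquad J(R)=\E\log p_R(y,z),\qquad
  \zeta=\frac{\rho'(r)}{\rho(r)},\qquad \kappa=H(r)-h-\zeta.
\]
By \eqref{eq:H} and $r\geq2\sigma\geq\sigma+\log(3h)$, we have
$0\leq H(r)-h\leq1/\sigma$. Hence
\begin{equation}\label{eq:kappa}
  \E\zeta^2+\E\kappa^2\leq C/\sigma^2.
\end{equation}
From \eqref{eq:u} we get $\nabla\nu=(h+\kappa)\nu u$ and
$\dv(\nu u)=-\zeta\nu=\partial_R\nu$. Summing over $\Gamma$ gives
\begin{equation}\label{eq:basic}
  S=hw+\widehat{\kappa u}
  \quad\text{and}\quad
  \partial_Rp=\dv(pw)=-p\,\widehat\zeta.
\end{equation}
Differentiating the weighted average which defines $w$ gives, on $\{p>0\}$,
\begin{equation}\label{eq:dw}
  |\partial_\xi w|
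  =\bigl|\E[\partial_\xi u+(h+\kappa)\langle u,\xi\rangle(u-w)\mid y,z]\bigr|
  \leq\bigl(5h+2\widehat{|\kappa|}\bigr)|\xi|.
\end{equation}

\begin{lemma}[Loss of information]\label{le:J}
  We have $0\leq J(R)\leq h^2t_*+h(R+\sigma+C)$. Moreover $J$ is absolutely
  continuous, and
  \begin{equation}\label{eq:dJ}
    -J'(R)=h\E|w|^2+\E\langle\kappa u,w\rangle.
  \end{equation}
\end{lemma}

\begin{proof}
  A relative entropy is non-negative. For the upper bound, lift the unit ball
  of $X$ around $z$ to a measurable subset of the unit ball of $\HH$ around
  $zo$. This set has volume $V\ee^{-\ell(z)}$, and its $\Gamma$-translates are
  essentially disjoint. The sum defining $p(y,z)$ therefore has at most
  $\mathsf{v}(R+\sigma+1)\ee^{\ell(z)}/V$ non-zero terms. Each is at most
  $C/A(1/2)$. By \eqref{eq:v}, $p(y,z)\leq C\ee^{\ell(z)+h(R+\sigma+1)}$, and
  the bound follows because $z\sim\mu$.

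  For $\eta>0$ and fixed $z$, integration by parts and \eqref{eq:basic} give
  \[
    \partial_R\int(p+\eta)\log(p+\eta)\,\dd\mu(y)
    =-\int\frac{p}{p+\eta}\langle w,\nabla p\rangle\,\dd\mu(y).
  \]
  We integrate in $R$ and $z$, and let $\eta\to0$. Since $\E|S|\leq h+C/\sigma$,
  dominated convergence applies. We obtain $-J'=\E\langle w,S\rangle$, which is
  \eqref{eq:dJ}.
\end{proof}

\subsection{Rigidity of the conditional direction}

For a function $F$ of $(y,z)$, let
$\overline F(g)=\int F(y,yg)\,\dd\mu(y)=\E[F\mid g]$. Suppose that $F$ is smooth
on $\{p>0\}$, and that $F$ and its first derivatives have finite expected norm.
The change of variable $y\mapsto y\ee^{s\xi}$ shows that
\begin{equation}\label{eq:commute}
  \partial_\xi\overline F=\overline{\partial_\xi F}
\end{equation}
in the weak sense on the open set $\{R<r(g)<R+\sigma\}$. This applies to
$\log p$ and to $w$, by Lemma~\ref{le:J}, \eqref{eq:basic} and \eqref{eq:dw}.

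The functions $\overline{\log p}$, $\langle\overline w,u\rangle$ and
$\dv\overline w$ are bi-$K$-invariant. Since $\HH$ has rank one, they depend
only on $r$. We set
\[
  a(r)=\langle\overline w,u\rangle=\E[\langle w,u\rangle\mid r]\in[-1,1].
\]
By \eqref{eq:commute}, $a$ is locally absolutely continuous on $(R,R+\sigma)$.

\begin{lemma}[The Hecke step]\label{le:hecke}
  There is a function $\delta(R)\geq1/(h\sigma)$ such that
  $\E|w-a(r)u|^2\leq C\delta(R)$ and, for all $2\sigma\leq R_0\leq R_1$,
  \begin{equation}\label{eq:delta}
    h\int_{R_0}^{R_1}\delta(R)\,\dd R\leq2\log D+C\,\frac{R_1-R_0}{\sigma}.
  \end{equation}
\end{lemma}

\begin{proof}
  Run the same experiment on $Y^\sharp$, and denote the resulting objects by
  $y^\sharp,z^\sharp,p^\sharp,w^\sharp,J^\sharp$. Put
  \[
    w_\alpha=w(\alpha y^\sharp,\alpha z^\sharp)
    \quad\text{and}\quad
    w_\beta=w(\beta y^\sharp,\beta z^\sharp).
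  \]
  Both $(\alpha y^\sharp,g)$ and $(\beta y^\sharp,g)$ have the law of $(y,g)$.
  By equivariance, $w_\alpha$ and $w_\beta$ are conditional expectations of $u$
  given functions of $(y^\sharp,z^\sharp)$. They are thus conditional
  expectations of $w^\sharp$, and
  \[
    e(R):=\E|w^\sharp|^2-\E|w|^2=\E|w^\sharp-w_\alpha|^2=\E|w^\sharp-w_\beta|^2.
  \]
  The volume of $\Gamma^\sharp\backslash\HH$ is $DV$, so
  $p^\sharp(y^\sharp,z^\sharp)\leq D\,p(\alpha y^\sharp,\alpha z^\sharp)$.
  Together with Jensen's inequality, this gives $0\leq J^\sharp-J\leq\log D$.
  On the other hand, \eqref{eq:dJ} and \eqref{eq:kappa} give
  \[
    -(J^\sharp-J)'=he+\E\langle\kappa u,w^\sharp-w_\alpha\rangle
    \geq he-\frac{C\sqrt e}{\sigma}\geq\frac{he}{2}-\frac{C}{h\sigma^2}.
  \]
  Since $h\sigma\geq1$, integration proves \eqref{eq:delta} for
  $\delta=e+1/(h\sigma)$.

  Now fix $g$ and apply \eqref{eq:hecke} to each coordinate of
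  $y\mapsto w(y,yg)$. Averaging over $g$, we find
  \[
    \E|w-\overline w|^2\leq\E|w_\alpha-w_\beta|^2\leq4e.
  \]
  Finally, $\overline S=\nabla\overline{\log p}$ is the gradient of a radial
  function, so it is parallel to $u$. By \eqref{eq:basic} and
  \eqref{eq:kappa}, the component $\overline w-au$ of $\overline w$ orthogonal
  to $u$ has second moment at most $C/(h\sigma)^2$. The lemma follows.
\end{proof}

\begin{lemma}[Dichotomy]\label{le:dichotomy}
  For every $R\geq2\sigma$, with $\delta=\delta(R)$,
  \begin{equation}
    \E\bigl[|w|^2\mathbf{1}_{|w|\leq2/3}\bigr]\leq C\delta
    \quad\text{and}\quad
    \PP(|w|>1/3)\leq\E|w|^2+C\delta.
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:basic},
  \[
    -\dv w=\langle S,w\rangle+\widehat\zeta
    =h|w|^2+\langle\widehat{\kappa u},w\rangle+\widehat\zeta.
  \]
  For a smooth function $\psi$ compactly supported in $(R,R+\sigma)$,
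  integration by parts on $G$ gives
  \[
    \int_G\psi(r)\dv\overline w\,\dd g=\int\psi'(r)a(r)A(r)\,\dd r.
  \]
  As $\dv\overline w$ is radial, this means that $-\dv\overline w=a'+Ha$. We
  also have $\E[|w|^2\mid r]=a^2+\E[|w-au|^2\mid r]$. Taking conditional
  expectations given $r$ and using \eqref{eq:commute}, we arrive at
  \begin{equation}\label{eq:riccati}
    a'=-ha(1-a)+f,
  \end{equation}
  where
  \[
    f=\E\bigl[h|w-au|^2+\langle\widehat{\kappa u},w\rangle+\widehat\zeta\bigm|r\bigr]-(H-h)a.
  \]
  Lemma~\ref{le:hecke} and \eqref{eq:kappa} give $\E|f|\leq Ch\delta$.

  Equation \eqref{eq:riccati} implies $|a|'\leq-h|a|(1-a)+|f|$ almost
  everywhere. The density $\rho$ vanishes at both ends of its support, so
  $\E|a|'=-\E[|a|\zeta]\geq-C/\sigma$. Therefore
  \begin{equation}\label{eq:zeroone}
    \E[|a|(1-|a|)]\leq\E[|a|(1-a)]\leq C\delta.
  \end{equation}

  Let $\phi(s)=\min(s,1-s)$ on $[0,1]$. This function is $1$-Lipschitz, with
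  $\phi(s)^2\leq s(1-s)$ and $s\mathbf{1}_{s\leq2/3}\leq2\phi(s)$. The first
  claim thus follows from
  \[
    \E\phi(|w|)^2\leq2\E\phi(|a|)^2+2\E|w-au|^2\leq C\delta.
  \]
  For the second, we use $\mathbf{1}_{s>1/6}\leq s^2+7s(1-s)$ on $[0,1]$. With
  \eqref{eq:zeroone}, it gives
  \[
    \PP(|w|>1/3)\leq\PP(|a|>1/6)+36\,\E|w-au|^2\leq\E a^2+C\delta.
  \]
  It remains to note that $\E a^2\leq\E|w|^2$.
\end{proof}

\begin{lemma}[Information is lost at full speed]\label{le:speed}
  For all $2\sigma\leq R_0\leq R_1$,
  \begin{equation}
    \int_{R_0}^{R_1}\PP(p_R\geq8)\,\dd R
    \leq\frac{J(R_0)}{h}+\frac{Ch}{\lambda}\Bigl(\log D+\frac{R_1-R_0}{\sigma}\Bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\chi$ equal $1$ on $[0,1/3]$, equal $0$ on $[2/3,1]$, and be affine in
  between. Set
  \[
    F=\chi(|w|)\bigl(\sqrt p-\sqrt2\bigr)_+,
  \]
  with $F=0$ on $\{p=0\}$. For fixed $z$, this is a compactly supported
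  Lipschitz function on $X$. It vanishes outside $\{p(\cdot,z)>2\}$, a set of
  measure at most $1/2$. By the Cauchy--Schwarz inequality and
  \eqref{eq:poincare},
  \[
    \int F^2\dd\mu(y)\leq2\Var_\mu F(\cdot,z)\leq\frac2\lambda\int|\nabla F|^2\dd\mu(y).
  \]
  The derivative $\chi'(|w|)$ vanishes unless $1/3\leq|w|\leq2/3$. Hence
  \eqref{eq:basic} and \eqref{eq:dw} yield
  \[
    |\nabla F|\leq C\sqrt p\,\bigl(h|w|\mathbf{1}_{|w|\leq2/3}+\widehat{|\kappa|}\bigr).
  \]
  Moreover $F^2\geq p/4$ when $p\geq8$ and $|w|\leq1/3$. Integrating in $z$, and
  using the first bound of Lemma~\ref{le:dichotomy} and \eqref{eq:kappa}, we get
  \[
    \PP(p\geq8,\ |w|\leq1/3)\leq Ch^2\delta/\lambda.
  \]
  We add the second bound of Lemma~\ref{le:dichotomy}, and use \eqref{eq:dJ}
  and $\lambda\leq h^2$:
  \[
    \PP(p\geq8)\leq\E|w|^2+\frac{Ch^2\delta}{\lambda}
    \leq-\frac{J'(R)}{h}+\frac{Ch^2\delta}{\lambda}.
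  \]
  The lemma follows by integration, from \eqref{eq:delta} and $J(R_1)\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

It is enough to prove each statement with an error probability $C\varepsilon$
instead of $\varepsilon$.

\emph{Lower bound.} Let $M=1/\varepsilon$. By Lemma~\ref{le:balls}, outside a
set of measure $C\varepsilon$ we have $\ell(x)\geq h^2(t_*-M\tau)$. For such
$x$, since $h^2\tau\geq1$,
\begin{equation}\label{eq:smallball}
  \mu\bigl(B(x,ht_*-2Mh\tau)\bigr)\leq2\ee^{-Mh^2\tau}\leq2\varepsilon.
\end{equation}
If $0\leq t\leq t_*-3M\tau$, then by Lemma~\ref{le:radial} and \eqref{eq:htau},
the measure $P_t(x,\cdot)$ gives this ball mass at least $1-C\varepsilon$. This
proves \eqref{eq:lower}.

\emph{A radius at which segments equidistribute.} Choose
\[
  \sigma=h\tau/\varepsilon,\qquad R_0=2\sigma,\qquad
  R_*=R_0+ht_*,\qquad R_1=R_*+\sigma/\varepsilon.
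\]
Lemma~\ref{le:J} gives $J(R_0)/h\leq ht_*+C\sigma$. By \eqref{eq:tau}, each of
the three numbers
\[
  \frac{h\log D}{\lambda},\qquad
  \frac{h^2t_*}{\lambda\sigma},\qquad
  \frac{h}{\lambda\varepsilon}
\]
is at most $\sigma$. So Lemma~\ref{le:speed} gives
\begin{equation}\label{eq:total}
  \int_{R_0}^{R_1}\PP(p_R\geq8)\,\dd R\leq ht_*+C\sigma.
\end{equation}
If $y$ lies above $x\in X$, then $p_R(y,\cdot)$ is supported above
$B(x,R+\sigma)$. By Lemma~\ref{le:balls},
\[
  \PP(p_R<8\mid y)\leq\min\bigl(1,16\,\ee^{h(R+\sigma)-\ell(x)}\bigr).
\]
The integral of the right hand side over $[R_0,R_*]$ is at most
$(ht_*-\ell(x)/h)_++C\sigma$. Its average over $x$ is at most $C\sigma$, again
by Lemma~\ref{le:balls}. Thus the interval $[R_0,R_*]$ contributes at least
$ht_*-C\sigma$ to \eqref{eq:total}, and the interval $[R_*,R_1]$ contributes at
most $C\sigma$. The latter has length $\sigma/\varepsilon$. Hence there is a
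radius $R$ such that
\begin{equation}\label{eq:goodR}
  \PP(p_R\geq8)\leq C\varepsilon
  \quad\text{and}\quad
  R+\sigma\leq ht_*+4h\tau/\varepsilon^2.
\end{equation}

\emph{Upper bound.} Start a Brownian motion $(X_t)$ at $x$, and lift it to
$\HH$. Independently, draw a radius with density $\rho_R$. Let $T$ be the first
time the lift reaches this distance from its starting point. By rotation
invariance, $X_T$ has density $p_R(x,\cdot)$. Put
$t=t_*+5\tau/\varepsilon^2$. Then $1+\sqrt t\leq Ch\tau/\varepsilon$ by
\eqref{eq:htau}, so Lemma~\ref{le:radial} gives
\begin{equation}\label{eq:T}
  \PP(T>t)\leq\PP\bigl(|r_t-ht|\geq h\tau/\varepsilon^2\bigr)\leq C\varepsilon.
\end{equation}

Let $f=\mathbf{1}_E-\mu(E)$ for a measurable set $E\subset X$. Put
$s_0=(1+\log(1/\varepsilon))/\lambda$ and $f^*=\sup_{s\geq s_0}|P_sf|\leq1$. By
the spectral theorem, $\|\Delta P_sf\|_2\leq\lambda\ee^{-\lambda s}$ for
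$s\geq1/\lambda$. It follows that
\[
  \|f^*\|_2\leq\int_{s_0}^\infty\|\Delta P_sf\|_2\,\dd s\leq\varepsilon.
\]
By the strong Markov property,
\[
  |P_{t+s_0}f(x)|\leq\PP(T>t)+\E f^*(X_T)
  \leq C\varepsilon+\PP(p_R\geq8\mid x)+8\|f^*\|_1.
\]
We take the supremum over $E$, average over $x$, and use \eqref{eq:goodR}. This
gives $\mathsf{d}(t+s_0)\leq C\varepsilon$. Since $s_0\leq\tau/\varepsilon$ and
$\mathsf{d}$ is non-increasing, \eqref{eq:upper} follows.

\emph{Typical distance.} The lower bound in \eqref{eq:dist} is
\eqref{eq:smallball}. For the upper bound, let $X_0\sim\mu$ and
$t'=t_*+6\tau/\varepsilon^2$. The law of $(X_0,X_{t'})$ is within $C\varepsilon$
of $\mu\otimes\mu$. As in \eqref{eq:T}, we have
$\dist(X_0,X_{t'})\leq r_{t'}\leq ht'+h\tau/\varepsilon^2$ with probability at
least $1-C\varepsilon$. \qed

\subsection{Preliminaries on congruence lattices}

Let $\GG$ be as in the definition of a congruence lattice. We denote by $\pi$
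the right regular representation of $\GG(\mathbb{A})$ on the space $L^2_0$ of
square integrable functions of mean zero on $\GG(k)\backslash\GG(\mathbb{A})$.
By strong approximation, $\GG(k)$ is dense in $\GG(\mathbb{A}_f)$. For a finite
place $v$, we write $\mathcal{O}_v$ for the ring of integers of $k_v$, $\varpi$
for a uniformizer, and $q_v$ for the size of the residue field.

\begin{lemma}[Construction of correspondences]\label{le:local}
  Let $U\subset\GG(\mathbb{A}_f)$ be a compact open subgroup such that $\Gamma$
  contains the image of $\GG(k)\cap U$. Let $b\in\GG(k_v)$ satisfy
  \begin{equation}\label{eq:half}
    |\langle\pi(b)f,f\rangle|\leq\tfrac12\|f\|^2
    \quad\text{for all $U$-invariant }f\in L^2_0.
  \end{equation}
  Then $\GG(k)\cap Ub$ is non-empty, and each $\theta$ in this set defines an
  expanding Hecke correspondence for $\Gamma$.
\end{lemma}

\begin{proof}
  The set is non-empty by strong approximation, and $\GG(k)$ commensurates
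  $\Gamma$. A real $f\in L^2(Y)$ of mean zero lifts isometrically to a
  $U$-invariant $\tilde f\in L^2_0$, with $\tilde f(g,1)=f(\Gamma g)$. Here the
  two arguments are the archimedean and finite components. Since
  $\theta b^{-1}\in U$,
  \[
    \tilde f(g,b^{-1})=\tilde f(\theta g,\theta b^{-1})=f(\Gamma\theta g).
  \]
  Strong approximation at level $U\cap b^{-1}Ub$ then gives
  $\int(f\circ\alpha)(f\circ\beta)=\langle\pi(b^{-1})\tilde f,\tilde f\rangle$.
  This is at most $\frac12\|f\|^2$, which is \eqref{eq:hecke}.
\end{proof}

To compare $t_*$ with $\log V$, choose a lift $\tilde x\in\HH$ of $x\in X$, and
let $\mathcal{N}(x)$ be the number of $\gamma\in\Gamma$ with
$\dist(\tilde x,\gamma\tilde x)\leq2$. The projection from $B(\tilde x,1)$ to
$X$ is at most $\mathcal{N}(x)$ to one. Hence
\begin{equation}\label{eq:ellV}
  0\leq\ell(x)-\log\bigl(V/\mathsf{v}(1)\bigr)\leq\log\mathcal{N}(x).
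\end{equation}

\subsection{Proof of Corollary~\ref{co:high}}

We use three known results.
\begin{enumerate}[label=(A\arabic*)]
\item For $n\geq3$, every orthogonal congruence group satisfies
  \eqref{eq:poincare} with $\lambda=(2n-3)/4$. This is due to Burger and Sarnak
  \cite{BS}.
\item For $n\geq C$, every arithmetic lattice in $\mathrm{SO}_0(n,1)$ defined
  over a field of degree $d$ has $\log V\geq c\,dn^2\log n$. This follows from
  the Borel--Prasad bound, as written in \cite[\S3.3]{Belolipetsky}. Passing
  from the normalization of Haar measure used there to ours changes $\log V$ by
  $O(n\log n)$.
\item Let $\pi$ be a unitary representation of $\mathrm{SL}_3(k_v)$ without
  invariant vectors, and let $b_j=\mathrm{diag}(\varpi^j,1,\varpi^{-j})$. If
  the $\mathrm{SL}_3(\mathcal{O}_v)$-orbit of $f$ spans a space of dimension
  $M$, then
  $|\langle\pi(b_j)f,f\rangle|\leq M(1+2j)q_v^{-j}\|f\|^2$. This is a case of
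  Oh's theorem \cite{Oh}.
\end{enumerate}

\emph{An expanding correspondence.} Let $\GG=\mathrm{Spin}(Q)$. Let $W$ be the
group of elements of $\mathrm{SO}(Q)(\mathbb{A}_f)$ which preserve $L$ and act
trivially on $L/NL$. Let $U$ be its preimage in $\GG(\mathbb{A}_f)$. Choose a
place $v$ dividing $N_0$, and put $q=q_v$ and $m=1+v(N)$. By the minimality of
$N_0$, we have $m\leq v(N_0)$, so $q^m\leq N_0^d$.

Let $L'\supset L_v$ be a maximal integral $\mathcal{O}_v$-lattice. Since
$L'\subset L_v^\vee$, we have $\varpi^mL'\subset L_v$. For $n\geq9$, the Witt
index of $Q$ over $k_v$ is at least $3$. The maximal lattice $L'$ therefore has
the sum of three unimodular hyperbolic planes as an orthogonal summand
\cite[\S82]{OMeara}. The action on an isotropic three-dimensional subspace and
on its dual embeds $\mathrm{SL}_3(k_v)$ in $\GG(k_v)$.

Under this embedding, $U$ contains the principal congruence subgroup of level
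$\varpi^{2m}$ of $\mathrm{SL}_3(\mathcal{O}_v)$, whose index is at most
$q^{18m}$. By the Howe--Moore theorem and strong approximation, $L^2_0$ has no
non-zero $\mathrm{SL}_3(k_v)$-invariant vector. So (A3) gives \eqref{eq:half}
for $b=b_j$ with $j=30m$. Let $\theta$ be given by Lemma~\ref{le:local}.

\emph{Its degree.} We now work with the images of $b$ and $\theta$ in
$\mathrm{SO}(Q)$. The group $\Gamma$ normalizes $W$. If $\gamma\in\Gamma$ fixes
the coset $Wb=W\theta$ under conjugation, then the rational element
$\gamma\theta\gamma^{-1}\theta^{-1}$ lies in $W$. It thus lies in $\Gamma$ by
\eqref{eq:level}, and so $\gamma\in\Gamma^\sharp$. Consequently $D$ is at most
the number of cosets $W\gamma b\gamma^{-1}$ with $\gamma\in\Gamma$.

We can write $b-1=\sum_{i=1}^4s_i\langle x_i',\cdot\rangle_Q\,x_i$, with
$x_i,x_i'\in L'\subset\varpi^{-m}L_v$ and $s_i\in\varpi^{-j}\mathcal{O}_v$. The
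same holds for $b^{-1}$. Hence
$\gamma b^{\pm1}\gamma^{-1}\in\varpi^{-j-2m}\mathrm{End}(L_v)$ for all
$\gamma\in\Gamma$. Suppose that $\gamma$ and $\gamma'$ agree on the eight
vectors $x_i,x_i'$ modulo $\varpi^{2j+4m}L_v$. Then
\[
  \gamma b\gamma^{-1}-\gamma'b\gamma'^{-1}\in\varpi^{j+3m}\mathrm{End}(L_v),
\]
so that $\gamma b\gamma^{-1}(\gamma'b\gamma'^{-1})^{-1}$ belongs to
$1+\varpi^m\mathrm{End}(L_v)$. The two cosets then coincide. We obtain
$D\leq q^{8(n+1)(2j+5m)}$, and thus
\begin{equation}\label{eq:Dhigh}
  \log D\leq Cnd\log N_0.
\end{equation}

\emph{Conclusion.} We have $|\log\mathsf{v}(1)|\leq Cn\log n$. So (A2) and
\eqref{eq:ellV} give $t_*\geq c\,d\log n$. The bound on $\tau$ follows from
(A1) and \eqref{eq:Dhigh}.

Suppose finally that $\Gamma$ is cocompact and torsion-free. We bound
$\mathcal{N}(x)$, after conjugating so that $\tilde x=o$. In operator norm, two
matrices within $1/10$ of the identity satisfy
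$\|[g,g']-1\|\leq\frac14\|g-1\|$. By Zassenhaus' argument, the elements of
$\Gamma$ within $1/10$ of the identity therefore generate a nilpotent group. In
a torsion-free cocompact lattice, such a group is cyclic.

If $\gamma\neq1$ has translation length $s$, then $\ee^s$ is an algebraic
integer of degree at most $d(n+1)$, whose other conjugates have modulus at most
$1$. Dobrowolski's bound on Mahler measures \cite{Dobrowolski} gives
$s\geq c/(dn)$. Hence at most $Cdn$ elements of $\Gamma$ are within $1/10$ of
the identity.

The elements counted by $\mathcal{N}(x)$, and their inverses, have norm at most
$\ee^2$. They can be covered by $C^{(n+1)^2}$ sets of diameter $\ee^{-2}/10$,
and each of these sets contains at most $Cdn$ of them. Thus
$\log\mathcal{N}(x)\leq Cn^2+\log d$, which is $o(\log V)$ by (A2). Now
\eqref{eq:ellV} gives $t_*\sim\log(V)/(n-1)^2$. \qed

\subsection{Proof of Corollary~\ref{co:fixed}}\label{ss:fixed}

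In this section $c,C$ may depend on $\HH$. We use four known results.
\begin{enumerate}[label=(B\arabic*)]
\item The lattice $\Gamma$ is contained in a maximal arithmetic lattice
  $\Gamma_{\max}$, which acts on $\GG$ by $k$-automorphisms. The preimage of
  $\Gamma_{\max}$ in $\GG(k)$ is $\GG(k)\cap\prod_vP_v$, for a coherent family
  of parahoric subgroups $P_v$ \cite[Prop.~1.4]{BP}.
\item If $\Delta_k$ is the absolute discriminant of $k$, and $\mathcal{T}$ is
  the set of finite places where $\GG$ is anisotropic, then
  $\Delta_k\prod_{v\in\mathcal{T}}q_v\leq V^C$. See
  \cite[\S\S4.1, 4.3]{Belolipetsky}. For type $A_1$, this follows from Borel's
  volume formula \cite{Borel} and the estimates in \cite[\S3]{BGLS}.
\item Property $(\tau)$ holds uniformly, see \cite{Clozel} and
  \cite[\S4]{EMMV}. More precisely, \eqref{eq:poincare} holds with
  $\lambda=c$. Moreover, let $v\notin\mathcal{T}$ be a finite place, let $K_v$
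  be a special maximal compact subgroup of $\GG(k_v)$, and let $\Xi_v$ be the
  Harish-Chandra function. If the $K_v$-orbit of $f\in L^2_0$ spans a space of
  dimension $M$, then
  $|\langle\pi(b)f,f\rangle|\leq M\,\Xi_v(b)^c\|f\|^2$ for all $b\in\GG(k_v)$.
\item The proportion of $y\in Y$ for which $y^{-1}\Gamma y$ contains a
  non-trivial element within distance $s$ of the identity is at most $Cs^c$
  \cite{GLM}. In particular, covolumes of lattices in $G$ are bounded below.
\end{enumerate}

If $y$ lies above $x$ and is outside the exceptional set of (B4), with
$s\leq1$, then a packing argument gives $\mathcal{N}(x)\leq Cs^{-\dim G}$.
Hence $\int\log\mathcal{N}\,\dd\mu\leq C$, and \eqref{eq:ellV} gives the
estimate on $t_*$. In view of (B3), it remains to find an expanding
correspondence with
\begin{equation}\label{eq:Dfixed}
  \log D\leq Cd\log m,
  \quad\text{where}\quad
  m=\Bigl\lceil2+\frac{\log V}{d}\Bigr\rceil.
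\end{equation}

\emph{Choice of a place.} Let $U$ be the closure in $\GG(\mathbb{A}_f)$ of the
preimage of $\Gamma$ in $\GG(k)$. Since $\Gamma$ is a congruence lattice, this
preimage equals $\GG(k)\cap U$. By (B1), (B4) and strong approximation,
\begin{equation}\label{eq:index}
  \Bigl[\prod_vP_v:U\Bigr]\leq[\Gamma_{\max}:\Gamma]\leq CV.
\end{equation}

Suppose that all the places above a rational prime $p$ lie in $\mathcal{T}$.
Denote their ramification indices and residue degrees by $e_v$ and $f_v$. The
exponent of $p$ in $\Delta_k\prod_{v\in\mathcal{T}}q_v$ is then at least
$\sum_{v\mid p}((e_v-1)f_v+f_v)=d$. By (B2), there are at most $Cm$ such primes.
So we can find a set $\mathcal{V}$ of $m$ finite places outside $\mathcal{T}$,
lying above distinct primes of size at most $m^C$. Each $v\in\mathcal{V}$
satisfies $\log q_v\leq Cd\log m$.

Let $P_v^+$ be the pro-unipotent radical of $P_v$. It is a pro-$p$ group of
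index at most $q_v^C$. A closed subgroup of a product of pro-$p$ groups, for
distinct primes $p$, is the product of its intersections with the factors.
Therefore \eqref{eq:index} gives
\[
  \prod_{v\in\mathcal{V}}[P_v^+:U\cap P_v^+]\leq CV.
\]
Choose $v\in\mathcal{V}$ with the smallest factor. Put $q=q_v$,
$U_v=U\cap P_v$ and $I=[P_v:U_v]$. Then
\begin{equation}\label{eq:I}
  \log q+\log I\leq C\log q+\frac{\log(CV)}{m}\leq Cd\log m.
\end{equation}

\emph{An expanding correspondence.} In the building of $\GG(k_v)$, choose a
chamber adjacent to the facet fixed by $P_v$, and an apartment containing it.
Let $K_v$ be the stabilizer of a special vertex of this chamber. Then
$[K_v:K_v\cap U_v]\leq q^CI$.

Let $b_1\in\GG(k_v)$ translate the apartment by a non-zero vector of
combinatorial length at most $C$. Macdonald's formula \cite{Macdonald} gives
$\Xi_v(b_1^j)\leq Cq^{-cj}$ for $j\geq1$. By (B3), condition \eqref{eq:half}
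holds for $b=b_1^j$, for some $j\geq1$ with
\begin{equation}\label{eq:j}
  j\log q\leq C(\log q+\log I).
\end{equation}
Let $\theta$ be given by Lemma~\ref{le:local}.

\emph{Its degree.} The group $\Gamma$ normalizes $U$, $U_v$ and $P_v$. If
$\gamma\in\Gamma$ fixes the coset $U_vb$ under conjugation, then
$\gamma\theta\gamma^{-1}\theta^{-1}\in\GG(k)\cap U$, and so
$\gamma\in\Gamma^\sharp$. Thus $D$ is at most the number of cosets
$U_v\gamma b\gamma^{-1}$ with $\gamma\in\Gamma$.

Since $\Gamma$ preserves the facet of $P_v$, each conjugate
$\gamma b\gamma^{-1}$ moves this facet by a distance at most $Cj$. There are at
most $q^{Cj}$ facets within that distance. These conjugates therefore lie in at
most $q^{Cj}$ cosets of $P_v$, and $D\leq Iq^{Cj}$. Combining this with
\eqref{eq:I} and \eqref{eq:j} proves \eqref{eq:Dfixed}. \qed

\end{document}
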